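\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\title[Fredholm modules for quantum flag manifolds]{Summable Fredholm modules and polynomial K-theory\\[6pt] for quantum flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\inner}[1]{\left<#1\right>}
\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
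\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\begin{abstract}
For every quantum flag manifold we construct a basis of K-homology consisting of Fredholm modules that are $p$-summable on the coordinate algebra for all $p>0$. Their pairing with homogeneous vector bundles is given by Demazure's character formula. We prove that these bundles generate the algebraic $K_0$ of the coordinate algebra, which therefore agrees with that of the $C^*$-completion. Each K-homology class is also realized by a regular spectral triple of any prescribed positive dimension.
\end{abstract}

\maketitle

\tableofcontents

% ----------------------------------------------------------------------
\section{Introduction}\label{se:intro}

For the quantum projective space $\CP^n_q$, D'Andrea and Landi \cite{DL10} found $1$-summable Fredholm modules and polynomial projections that generate the K-homology and the K-theory of its $C^*$-algebra. Here we treat an arbitrary quantum flag manifold $G_q/L_q$, with coordinate algebra $\A$ and $C^*$-completion $A$. To each Schubert cell we attach an explicit Fredholm module, $p$-summable on $\A$ for every $p>0$. Its pairing with a homogeneous vector bundle is the Euler characteristic of the classical bundle on the Schubert variety (Proposition~\ref{pr:index}), and these modules form a basis of $K^0(A)$ (Proposition~\ref{pr:gen}). We then determine the \emph{algebraic} K-group of the coordinate algebra (Proposition~\ref{pr:alg}):
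$$
K_0(\A)\simeq K_0(A)\simeq R(L)\otimes_{R(G)}\Z \;.
$$
Finally, every class in $K^0(A)$ comes from a regular spectral triple, with faithful representation, of any dimension $d>0$ (Proposition~\ref{pr:dirac}). To our knowledge the last two results are new even for $\CP^n_q$ with $n\geq 2$.

Throughout, $0<q<1$ is arbitrary, and $G$ is a simply connected compact semisimple Lie group. It has maximal torus $T$, weight lattice $P$, dominant weights $P_+$, simple roots $\alpha_i$ and fundamental weights $\omega_i$ ($i\in I$), and Weyl group $W$. A proper subset $S\subset I$ determines a Levi subgroup $L\supset T$ with Weyl group $W_S$. We write $W^S$ for the set of shortest representatives of $W/W_S$, and $\ell=\dim_\C G/L$ for the largest length of an element of $W^S$. The representation rings are $R(T)=\Z[P]$, $R(L)=R(T)^{W_S}$ and $R(G)=R(T)^W$.

For quantum groups we follow \cite{NT12}. The Hopf $*$-algebra $U=U_q(\mathfrak g)$ has generators $E_i,F_i,K_i^{\pm1}$, with
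$$
\Delta E_i=E_i\otimes 1+K_i\otimes E_i\;,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i\;,
$$
and the usual subalgebras $U^\pm$, $U^0$, $U^{\geq0}$, $U^{\leq0}$. The Hopf $*$-algebra $\OO=\A(G_q)$, with counit $\varepsilon$, is spanned by the matrix coefficients $c_{f,v}(x)=f(xv)$ of the finite-dimensional $U$-modules with weights in $P$. If $f$ is supported on the weight space $\mu$ and $v$ has weight $\nu$, we say that $c_{f,v}$ has \emph{left weight} $\mu$ and \emph{right weight} $\nu$. With $\mathrm{res}:\OO\to\A(L_q)$ the restriction map, the coordinate algebra of the flag manifold is
$$
\A=\A(G_q/L_q):=\{a\in\OO : (\id\otimes\,\mathrm{res})\Delta a=a\otimes 1\}\;.
$$
It satisfies $\Delta\A\subset\OO\otimes\A$, and $A$ is its closure in $C(G_q)$. For $G=SU(n+1)$ and $S=I\smallsetminus\{1\}$ this is $\CP^n_q$.

The K-groups of $A$ are known as abstract groups. By \cite[Thm.~3.1]{NT12}, $A$ has a composition series with one algebra of compact operators for each $w\in W^S$. Hence $K_1(A)=0$ and, using the universal coefficient theorem,
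\begin{equation}\label{eq:abstract}
K_0(A)\simeq\Z^{W^S}\;,\qquad K^0(A)=\mathrm{Hom}(K_0(A),\Z)\;,\qquad K^1(A)=0\;.
\end{equation}
In fact $A$ is KK-equivalent to $C(G/L)$ \cite{NT12}, also torus-equivariantly \cite{Yam13}. Explicit KK-equivalences have been obtained from graph algebras in \cite{AZ,RZ}. These results concern the $C^*$-algebra, and do not address summability on $\A$. Dirac operators and Fredholm modules equivariant under the whole quantum group are constructed for special flag manifolds in \cite{Kra04,DD10,VY15}.

The closest earlier work is \cite{DL10}, which extends the case of the Podle\'s sphere \cite{MNW91,Haj00}. From it we take the idea of cancelling the irreducible representations against each other on overlapping sets of basis vectors. The generation statement there is formulated for the coordinate algebra, but its proof uses the rank of $K_0(C(\CP^n_q))$. It shows that the projections are independent in $K_0(\A)$ and generate after completion. Other generators of the completed group appear in \cite{AHT}. That the projections generate $K_0(\A)$ itself needs a different argument, which we give in Section~\ref{se:alg}.

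% ----------------------------------------------------------------------
\section{K-homology}\label{se:hom}

The building blocks are the elementary representations $\pi_i$ of $\OO$ on $\ell^2(\N)$, due to Soibelman (see \cite[\S2]{NT12}). One restricts to the copy of $SU_{q_i}(2)$ attached to $\alpha_i$, where $q_i=q^{(\alpha_i,\alpha_i)/2}$, and lets the first column of its defining matrix act by
$$
u_{11}\ket{m}=\sqrt{1-q_i^{2m}}\ket{m-1}\;,\qquad u_{21}\ket{m}=-q_i^m\ket{m}\;.
$$
Let $b\in\OO$ have left weight $\mu$ and right weight $\nu$. Then $\pi_i(b)=0$ unless $\mu-\nu=k\alpha_i$ with $k\in\Z$. In that case, as one checks on monomials in the generators of $SU_{q_i}(2)$,
\begin{equation}\label{eq:rankone}
\pi_i(b)\ket{m}=\bigl(\varepsilon(b)+g(m)\bigr)\ket{m-\delta}\;,\qquad \delta=k+\inner{\nu,\alpha_i^\vee}\;,
\end{equation}
where $g$ decays exponentially and $\ket{m}:=0$ for $m<0$. Note that $\mu=s_i\nu+\delta\alpha_i$, and that $\varepsilon(b)=0$ if $k\neq0$.

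We shall construct Fredholm modules by induction on the length of a word in the simple reflections. The next definition lists what the induction has to carry along. The letters $c,C$ denote positive constants that may change from line to line.

\begin{df}\label{df:tame}
Let $X$ be a set with a parity $\gamma:X\to\{\pm1\}$, a weight $\wt:X\to P$ and a level $r:X\to\{1,2,\ldots\}$, regarded also as diagonal operators on $\HH=\ell^2(X)$. Assume that the sets $X_t=\{x:r(x)\leq t\}$ are finite, with $|X_t|\asymp t^k$. An operator $B$ on $\HH$ is \emph{negligible} if
$$
|B_{xy}|\leq Ce^{-c(r(x)+r(y))}\qquad\forall\;x,y\in X\;.
$$
A \emph{tame module} $M$ of degree $k$ consists of such a set $X$, an even unital $*$-representation $\pi$ of $A$ on $\HH$, an odd operator $F=F^*=F^3$ that preserves weights and levels and has finite-dimensional kernel, and an integer $\kappa\geq1$, such that:
\begin{itemize}
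\item[(a)] if $a\in\A$ has left weight $\mu$, then $\pi(a)$ changes weights by $-\mu$;
\item[(b)] $|\inner{\wt x,\alpha_j^\vee}|\leq\kappa\, r(x)$ for all $x\in X$ and $j\in I$;
\item[(c)] $[F,\pi(a)]$ and $[r,\pi(a)]$ are negligible for all $a\in\A$;
\item[(d)] for every $a\in\A$ and every polynomial function $\varphi$ on $P$, the sum $\sum_{x\in X_t}\varphi(\wt x)\pi(a)_{xx}$ is a polynomial in $t\in\N$, up to $O(e^{-ct})$.
\end{itemize}
\end{df}

Since $|X_t|$ grows polynomially, a negligible operator lies in every Schatten class. It stays negligible when multiplied by a bounded operator that preserves levels. Thus a tame module is an even Fredholm module over $A$, $p$-summable on $\A$ for all $p>0$. If one wants $F^2=1$, one adds a second copy of $\ker F$, with opposite grading and zero representation, and lets $F$ exchange the two copies. Direct sums of tame modules are tame, and reversing the parity gives the opposite class.

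\begin{df}\label{df:step}
Let $M$ be tame and $i\in I$. Put $\alpha=\alpha_i$ and $h(x)=\inner{\wt x,\alpha^\vee}$. In the set of pairs $(n,x)\in\Z\times X$ consider
$$
Y^0=\{n+h(x)\geq0\}\;,\qquad Y^1=\{n\geq1\}\;,\qquad Z=\{n>2\kappa\, r(x)\}\subset Y^0\cap Y^1\;.
$$
The module $\Phi_iM$ has index set $X'=Y^0\sqcup Y^1$. The parity is $\gamma(x)$ on $Y^0$ and $-\gamma(x)$ on $Y^1$, and
$$
\wt'(n,x)=\wt x+n\alpha\;,\qquad r'(n,x)=\max\bigl\{r(x),\lceil n/2\kappa\rceil\bigr\}\;,\qquad\kappa'=7\kappa\;.
$$
We identify $\ell^2(Y^0)$ with $\ell^2(\N)\otimes\HH$ through the coordinate $m=n+h(x)$, and set
$$
\pi'=\pi^0\oplus\pi^1\;,\qquad\pi^0(a)=(\pi_i\otimes\pi)\Delta a\;,\qquad\pi^1(a)=1\otimes\pi(a)\;.
$$
Writing $Z$ also for the characteristic function of $Z$, and $F$ for $1\otimes F$, we define
$$
F'=\begin{pmatrix}(1-Z)F & Z\\ Z & -(1-Z)F\end{pmatrix}.
$$
\end{df}

So $F'$ exchanges the two copies of $Z$, where $\pi^0$ and $\pi^1$ are close, and uses the old operator $F$ elsewhere. In the coordinates $(m,x)$ the weight on $Y^0$ is
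\begin{equation}\label{eq:weight}
\wt'=m\alpha+s_i(\wt x)\;.
\end{equation}

Fix $a\in\A$ of left weight $\mu$. Write $\Delta a=\sum_jb_j\otimes a_j$, where $b_j$ has left and right weights $\mu$ and $\nu_j$, and $a_j\in\A$ has left weight $\nu_j$. Only the terms with $\mu-\nu_j=k_j\alpha$ matter. By \eqref{eq:rankone} and (a), the $j$-th term changes $m$ by $-k_j-\inner{\nu_j,\alpha^\vee}$ and $h$ by $-\inner{\nu_j,\alpha^\vee}$, so it changes $n$ by $-k_j$. Since $\sum_j\varepsilon(b_j)a_j=a$, for $\xi=(n,x)$ and $\eta=(n',y)$ in $Y^0$ we get
\begin{equation}\label{eq:entries}
\pi^0(a)_{\xi\eta}=\delta_{n,n'}\pi(a)_{xy}+\Theta_{\xi\eta}\;,\qquad
\Theta_{\xi\eta}:=\sum\nolimits_j\delta_{n,n'-k_j}\,g_j(m)\,\pi(a_j)_{xy}\;,
\end{equation}
where $m=n'+h(y)$ and $|g_j(m)|\leq Ce^{-cm}$. We call a family of matrix entries \emph{small} if it is bounded by $Ce^{-c\rho}$, with $\rho:=\max\{r'(\xi),r'(\eta)\}$.

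\begin{lemma}\label{le:small}
\textup{(i)} On the pairs $\xi,\eta\in Y^0\cup Y^1$ with $r'(\xi)\neq r'(\eta)$ or $Z(\xi)\neq Z(\eta)$, the entries $\delta_{n,n'}\pi(a)_{xy}$ are small.

\textup{(ii)} On the pairs $\xi,\eta\in Y^0$ with $r(x)\neq r(y)$ or $Z(\xi)+Z(\eta)>0$, the entries $\Theta_{\xi\eta}$ are small.
\end{lemma}

\begin{proof}
Let $k_0\geq0$ bound all the $|k_j|$, and put $\sigma=\max\{r(x),r(y)\}$. We may assume $|n-n'|\leq k_0$. By the definition of $Z$,
\begin{equation}\label{eq:outside}
\rho\leq\sigma+k_0\qquad\text{unless both $\xi$ and $\eta$ are in $Z$}.
\end{equation}
In (i) we may take $n=n'$. If $r(x)=r(y)$, or if both points are in $Z$, then $r'$ and $Z$ take the same values at $\xi$ and $\eta$. In the remaining case the entry is $O(e^{-c\sigma})$ by (c), and \eqref{eq:outside} applies.

For (ii), condition (b) gives $n'\leq m+\kappa\sigma$, hence $\rho\leq\sigma+m+k_0$. If $r(x)\neq r(y)$, then $\Theta_{\xi\eta}=O(e^{-c(m+\sigma)})$ by (c), and this is small. If $r(x)=r(y)$ and one of the points is in $Z$, then $n'>2\kappa\sigma-k_0$, so $m>\kappa\sigma-k_0$. Therefore $\rho\leq2m+2k_0$, and the bound $\Theta_{\xi\eta}=O(e^{-cm})$ suffices.
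\end{proof}

\begin{prop}\label{pr:tame}
If $M$ is tame of degree $k$, then $\Phi_iM$ is tame of degree $k+1$.
\end{prop}

\begin{proof}
The set $X'_t$ consists of the pairs with $x\in X_t$ and $-h(x)\leq n\leq2\kappa t$ in $Y^0$, or $1\leq n\leq2\kappa t$ in $Y^1$. Hence $|X'_t|\asymp t^{k+1}$. The operator $F$ commutes with $n$, $h$ and $r$, so it commutes with $Z$, $\wt'$ and $r'$. It follows that $F'$ is odd and self-adjoint, and preserves weights and levels. On each summand $1-F'^2=(1-Z)(1-F^2)$, a projection of finite rank. Condition (a) holds because the $j$-th term of $\pi^0(a)$ changes $\wt'$ by $-\nu_j-k_j\alpha=-\mu$. Condition (b) follows from $|n|\leq2\kappa r'$ and $|\inner{\alpha,\alpha_j^\vee}|\leq3$.

We turn to (c). Outside $Z$ one has $r'=r$. So Lemma~\ref{le:small} shows that $[r',\pi^e(a)]$ and $[Z,\pi^e(a)]$ are negligible for $e=0,1$. The upper right block of $[F',\pi'(a)]$ is $Z\pi^1(a)-\pi^0(a)Z$. Its entries are
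$$
\bigl(Z(\xi)-Z(\eta)\bigr)\delta_{n,n'}\pi(a)_{xy}-Z(\eta)\Theta_{\xi\eta}\;,
$$
and these are small by the same lemma. The lower left block is handled by taking adjoints. Up to sign, the diagonal blocks are
$$
(1-Z)[F,\pi^e(a)]-[Z,\pi^e(a)]F\;.
$$
The second term is negligible. Since $F$ commutes with $n$ and $h$, the entries of $[F,\pi^e(a)]$ are given by the formulas for $\pi^e(a)$, with $\pi(a)$ and $\pi(a_j)$ replaced by their commutators with $F$. They are therefore $O(e^{-c\sigma})$, and \eqref{eq:outside} shows that the first term is negligible too.

For (d), fix $x\in X_t$ and sum over $n$ first. The diagonal entries $\pi(a)_{xx}$ of either summand contribute $\pi(a)_{xx}$ times a polynomial in $t$ and $\wt x$. The entries of $\Theta$ contribute, for each $j$ with $k_j=0$,
$$
\pi(a_j)_{xx}\sum_{m=0}^{2\kappa t+h(x)}g_j(m)\,\varphi\bigl(m\alpha+s_i(\wt x)\bigr)\;.
$$
The upper limit is at least $\kappa t$. Extending the sum to infinity thus costs $O(e^{-ct})$, uniformly in $x\in X_t$, and produces a polynomial in $\wt x$. Now sum over $x$ and apply (d) for $M$.
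\end{proof}

The induction starts from the classical point. This is the tame module $M_e$ of degree $0$ with one even basis vector, of weight $0$ and level $1$, and with $\pi=\varepsilon$, $F=0$, $\kappa=1$. For $w\in W^S$ we choose a reduced expression $w=s_{i_1}\cdots s_{i_k}$ and put
$$
M_w:=\Phi_{i_1}\cdots\Phi_{i_k}M_e\;.
$$
This is a tame module of degree $k$. Its representation contains Soibelman's representation $\pi_{i_1}\otimes\cdots\otimes\pi_{i_k}$ as a direct summand.

% ----------------------------------------------------------------------
\section{K-theory}\label{se:K}

Let $V$ be a finite-dimensional unitary $U$-module, and $u\in\End(V)\otimes\OO$ its unitary matrix of coefficients. Let $E\subset V$ be an $L_q$-subrepresentation, with orthogonal projection $e$. The projection
$$
p_E:=u\,(e\otimes1)\,u^*
$$
has entries in $\A$, and describes the homogeneous vector bundle with fibre $E$. It satisfies
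\begin{equation}\label{eq:equiv}
(\id\otimes\Delta)p_E=u_{12}\,(p_E)_{13}\,u_{12}^*\;,\qquad(\id\otimes\,\varepsilon)p_E=e\;.
\end{equation}
Every irreducible representation of $L_q$ occurs in some $V$. A unitary equivalence $E\to E'$, extended by zero to a map $\tau:V\to V'$, gives a partial isometry $u'\tau u^*$ over $\A$ between $p_E$ and $p_{E'}$. Moreover $p_{E\otimes V'}=p_E\otimes1$ for every unitary $U$-module $V'$. So $\ch E\mapsto[p_E]$ defines a homomorphism
\begin{equation}\label{eq:map}
R(L)\otimes_{R(G)}\Z\longrightarrow K_0(\A)\;,
\end{equation}
where $R(G)$ acts on $\Z$ through the augmentation $\dim:R(T)\to\Z$.

The Demazure operators on $R(T)$ are
$$
\partial_if=\frac{f-e^{-\alpha_i}s_if}{1-e^{-\alpha_i}}\;,\qquad\partial_w=\partial_{i_1}\cdots\partial_{i_k}\;.
$$
They are $R(G)$-linear, and $\partial_w$ does not depend on the reduced expression. Let $w_0$ and $w_S$ be the longest elements of $W$ and $W_S$. Then $\partial_{w_S}$ is an $R(L)$-linear projection onto $R(L)$, and $\partial_{w_0}e^\lambda$ is the character of the irreducible module $V_\lambda$, for $\lambda\in P_+$. We use three classical facts. The first is from \cite{Ste75}. The other two, due to Kostant--Kumar and Kazhdan--Lusztig, are proved in this form in \cite[\S2]{HLS10}.
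\begin{itemize}
\item[(D1)] $R(L)$ is a free $R(G)$-module of rank $|W^S|$, and $R(T)$ is free of rank $|W|$.
\item[(D2)] The $\partial_w$, $w\in W$, are a basis of the left $R(T)$-module $\End_{R(G)}R(T)$.
\item[(D3)] Every element of $\End_{R(G)}R(T)$ has the form $f\mapsto\sum_jr_j\,\partial_{w_0}(g_jf)$, with $r_j,g_j\in R(T)$.
\end{itemize}

Let $M$ be tame. By (a), the projection $\pi(p_E)$ preserves the total weight on $V\otimes\HH$. So the Fredholm operator $\pi(p_E)F\pi(p_E)$, from the even to the odd part of the range of $\pi(p_E)$, has an index in each weight. We collect these integers in a virtual character $\ind_T(M,E)\in R(T)$, whose dimension is the pairing $\inner{[M],[p_E]}$.

\begin{prop}\label{pr:index}
For every tame module, $\ind_T(\Phi_iM,E)=\partial_i\ind_T(M,E)$. Consequently, for all $w\in W^S$,
$$
\ind_T(M_w,E)=\partial_w\ch E\;,\qquad\inner{[M_w],[p_E]}=\dim\partial_w\ch E\;.
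$$
\end{prop}

\begin{proof}
Since $\ind_T(M_e,E)=\ch E$, only the first claim needs proof. Put $p=p_E$ and $f=\ind_T(M,E)=\sum_\nu f_\nu e^\nu$. We fix a weight $\nu$, and work in the subspace of $V\otimes\ell^2(X')$ of total weight $\nu$. There we compare $F'$ with $F'':=F\oplus(-F)$.

The weight $\nu$ part of $V\otimes\ell^2(Y^1)$ is $\bigoplus_{n\geq1}(V\otimes\HH)_{\nu-n\alpha}$, and $\pi^1(p)$ acts on it as $\pi(p)$.

On $V\otimes\ell^2(Y^0)$ we use the unitary $\Omega=(\id\otimes\,\pi_i)(u)\otimes1$. It commutes with $F$ and $\gamma$, and by \eqref{eq:equiv} it conjugates $\pi(p)_{13}$ to $\pi^0(p)$. By \eqref{eq:rankone} it sends $v\otimes\ket{m}\otimes\ket{x}$, with $v$ of weight $\lambda$, to a sum of vectors $v'\otimes\ket{m-\delta}\otimes\ket{x}$, with $v'$ of weight $s_i\lambda+\delta\alpha$. By \eqref{eq:weight}, these have total weight $m\alpha+s_i(\lambda+\wt x)$. So $\Omega^*$ identifies the weight $\nu$ part with $\bigoplus_{m\geq0}(V\otimes\HH)_{s_i(\nu-m\alpha)}$, and $\pi^0(p)$ with $\pi(p)$.

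Each of the two direct sums involves pairwise distinct weight spaces of $V\otimes\HH$. Hence, in weight $\nu$, the operators $[F'',\pi'(p)]$ and $1-F''^2$ are compact, and the compression of $F''$ by $\pi'(p)$ has index
$$
\sum\nolimits_{m\geq0}f_{s_i(\nu-m\alpha)}-\sum\nolimits_{n\geq1}f_{\nu-n\alpha}\;.
$$
This is the coefficient of $e^\nu$ in
$$
\sum\nolimits_{m\geq0}e^{m\alpha}s_if-\sum\nolimits_{n\geq1}e^{n\alpha}f=\frac{s_if-e^\alpha f}{1-e^\alpha}=\partial_if\;.
$$

It remains to join $F''$ to $F'$. They agree outside $Z$ and anticommute on $Z$. So the operators $F_t=(1-t)F'+tF''$ satisfy $F_t^2\geq\frac12F''^2$ for $0\leq t\leq1$. In weight $\nu$ they are thus Fredholm, and they commute with $\pi'(p)$ modulo compact operators. Their compressions form a continuous path of Fredholm operators, and the index is constant.
\end{proof}

By Demazure's formula \cite{And85}, $\dim\partial_w\ch E$ is the Euler characteristic of the holomorphic bundle with fibre $E$ on the Schubert variety of $w$, with the convention that dominant weights give positive bundles. The signed sets $X'$ are reminiscent of the twisted cubes of Grossberg and Karshon \cite{GK94}.

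For $\CP^n_q$ the elements of $W^S$ are $w_k=s_k\cdots s_1$, $0\leq k\leq n$. The pairing of $M_{w_k}$ with the line bundle of weight $N\omega_1$ is $\binom{N+k}{k}$, read as a polynomial in $N\in\Z$. For $k\geq1$, the class $(-1)^k([M_{w_k}]-[M_{w_{k-1}}])$ then takes the value $\binom Nk$ on the bundle of weight $-N\omega_1$. These are the numbers found in \cite{DL10}.

\begin{prop}\label{pr:gen}
The classes $[M_w]$, $w\in W^S$, are a basis of $K^0(A)$, and the map $\ch E\mapsto[p_E]$ is an isomorphism $R(L)\otimes_{R(G)}\Z\to K_0(A)$. In particular, every class in $K^0(A)$ is represented by a Fredholm module that is $p$-summable on $\A$ for all $p>0$.
\end{prop}

\begin{proof}
Let $(f_j)$ be a basis of $R(T)$ over $R(G)$. By (D2) the square matrix $(\partial_wf_j)$ is invertible over $R(T)$, so $(\dim\partial_wf_j)$ is invertible over $\Z$. Thus $f\mapsto(\dim\partial_wf)_{w\in W}$ maps $R(T)$ onto $\Z^W$. For $w\in W^S$ we have $\partial_w\partial_{w_S}=\partial_{ww_S}$, and $\partial_{w_S}f\in R(L)$. By Proposition~\ref{pr:index}, the composition
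$$
R(L)\otimes_{R(G)}\Z\longrightarrow K_0(A)\xrightarrow{\;(\inner{[M_w],\,\cdot\,})_w\;}\Z^{W^S}
$$
is therefore onto. All three groups are free of the same rank, by (D1) and \eqref{eq:abstract}. So both arrows are isomorphisms, and \eqref{eq:abstract} gives the claim about $K^0(A)$.
\end{proof}

It also follows that $[M_w]$ does not depend on the chosen reduced expression.

% ----------------------------------------------------------------------
\section{K-theory of the coordinate algebra}\label{se:alg}

We now show that \eqref{eq:map} is onto. Classically, the complexification of $G/L$ is an open subset of a product of two flag varieties, and that product is paved by products of Schubert cells. We carry out the quantum version of this argument. The ideals and localizations that describe the cells go back to Joseph \cite{Jos95}, and the d\'evissage follows Quillen \cite{Qui73}. All modules are right modules.

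For $\lambda\in P_+$, let $v_\lambda\in V_\lambda$ be a highest weight vector, and put
$$
\RR^+_\lambda=\{c_{f,v_\lambda}:f\in V_\lambda^*\}\;,\qquad\RR^-_\lambda=(\RR^+_\lambda)^*\subset\OO\;.
$$
These spaces are stable under the action $(a\tl x)(y)=a(xy)$ of $U$, and $\RR^\pm_\lambda\RR^\pm_{\lambda'}=\RR^\pm_{\lambda+\lambda'}$. Let $a\in\RR^+_\lambda$ have left weight $\mu$, and let $b\in\OO$ have left and right weights $\mu'$ and $\lambda'$. The triangular form of the R-matrix \cite[Ch.~7]{Jan96} gives the standard relation
\begin{equation}\label{eq:CR}
ba=q^{(\lambda,\lambda')-(\mu,\mu')}ab+\sum\nolimits_j(a\tl x_j)(b\tl y_j)\;,
\end{equation}
with $x_j\in U^+$ and $y_j\in U^-$ of weights $\beta_j$ and $-\beta_j$, where $\beta_j>0$. Here $a\tl x_j$ has left weight $\mu-\beta_j$, and $b\tl y_j$ has left weight $\mu'+\beta_j$.

The tensor product of a highest and a lowest weight vector, in either order, generates the tensor product of the two irreducible modules. So multiplication is injective on $\RR^+_\lambda\otimes\RR^-_{\lambda'}$ and on $\RR^-_{\lambda'}\otimes\RR^+_\lambda$. By \eqref{eq:CR} the two images coincide.

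Put $\varrho=\sum_{i\notin S}\omega_i$, and form the bigraded algebra
$$
\RR=\bigoplus\nolimits_{m,n\geq0}\RR_{m,n}\;,\qquad\RR_{m,n}=\RR^+_{m\varrho}\RR^-_{n\varrho}\qquad\text{(external direct sum)}.
$$
It is also graded by left weights, and its involution exchanges $m$ and $n$. As a vector space $\RR=\RR^+\otimes\RR^-$, where $\RR^+=\bigoplus_m\RR_{m,0}$ and $\RR^-=\bigoplus_n\RR_{0,n}$. By unitarity, $1\in\RR^-_\lambda\RR^+_\lambda$. A theorem of Stokman (see \cite[\S2]{NT12}) says that $\A$ is spanned by the spaces $\RR^-_\lambda\RR^+_\lambda$ with $\lambda\in\sum_{i\notin S}\N\omega_i$. Hence, inside $\OO$, we have an increasing union
\begin{equation}\label{eq:union}
\A=\bigcup\nolimits_n\RR_{n,n}\;.
\end{equation}

Next come the Schubert varieties. For $w\in W^S$ fix a nonzero $v_{w\varrho}\in V_\varrho$ of weight $w\varrho$. Realize $V_{m\varrho}$ inside $V_\varrho^{\otimes m}$, with $v_{m\varrho}=v_\varrho^{\otimes m}$. It contains $v_{w\varrho}^{\otimes m}$, and the formula
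$$
\psi_w(c_{f,v_{m\varrho}})(x)=f(x\,v_{w\varrho}^{\otimes m})\;,\qquad x\in U^{\geq0}\;,
$$
defines a homomorphism $\psi_w:\RR^+\to(U^{\geq0})^*$ that commutes with $\tl\,U^{\geq0}$. Its kernel $Q_w$ is a graded ideal. The degree $m$ part of $\RR^+/Q_w$ is dual to the Demazure module $U^+v_{w\varrho}^{\otimes m}$, so its left weights have character $\partial_we^{m\varrho}$. This is the quantum Demazure character formula \cite{Kas93}. It holds for our value of $q$ because the integral form of a Demazure module is spanned by part of the global basis \cite[\S3]{RH03}. By \eqref{eq:CR}, $Q_w\RR^-$ is a two-sided ideal of $\RR$. For $w,v\in W^S$ we can thus form the algebra
$$
\Sch_{w,v}:=\RR/(Q_w\RR^-+\RR^+Q_v^*)\simeq(\RR^+/Q_w)\otimes(\RR^-/Q_v^*)\;,
$$
the isomorphism being one of graded vector spaces. Let $c_w\in\RR_{1,0}$ be the element of left weight $w\varrho$ with $\psi_w(c_w)(1)=1$. Then $\psi_w(c_w)$ is a character of $U^{\geq0}$, so it is invertible.

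List the distinct weights of $V_\varrho$ as $\mu_1,\ldots,\mu_N$, in such a way that $\mu_j<\mu_k$ implies $j<k$. Let $\XX_k\subset\RR_{1,0}$ be the subspace of left weight $\mu_k$. Let $I_k$ be the ideal of $\RR^+$ generated by the $\XX_j$ with $j<k$, which is stable under $\tl\,U^+$. Let $I_{k,l}$ be the ideal of $\RR$ generated by $I_k$ and $I_l^*$. By \eqref{eq:CR} and its adjoint, the elements of $\XX_k$ and $\XX_l^*$ commute with every homogeneous element modulo $I_{k,l}$, up to a power of $q$. In particular the augmentation ideal of $\RR$ is generated by a finite sequence of homogeneous elements, each normal modulo the preceding ones. Hence $\RR$ is noetherian \cite[Lemma~8.2]{ATV90}.

\begin{lemma}\label{le:strata}
If $\mu_k\notin W\varrho$, then $\XX_k^2\subset I_k$. If $\mu_k=w\varrho$ with $w\in W^S$, then $\XX_k=\C c_w$ and $I_k\subset Q_w$, and every element of $Q_w$ is multiplied into $I_k$ by a power of $c_w$.
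\end{lemma}

\begin{proof}
For $a,b\in\XX_k$, relation \eqref{eq:CR} gives $ba\equiv q^\theta ab$ and $ab\equiv q^\theta ba$ modulo $I_k$, with $\theta=(\varrho,\varrho)-(\mu_k,\mu_k)$. If $\mu_k\notin W\varrho$, then $\theta>0$, and so $ab\in I_k$.

Let $\mu_k=w\varrho$. This weight has multiplicity one, and all weights of $U^+v_{w\varrho}$ are $\geq w\varrho$. Hence $\XX_k=\C c_w$ and $I_k\subset Q_w$. Take a nonzero $a\in Q_w$ of degree $m$ and left weight $\mu$. Then $\mu\neq mw\varrho$, since that weight space is spanned by $c_w^m\notin Q_w$. The elements $a\tl E_i\in Q_w$ have the same degree and lower weight. By induction on $\mu$, there is $j$ with $c_w^j(a\tl E_i)\in I_k$ for all $i$. As $c_w\tl E_i\in I_k$, the element $a'=c_w^ja$ also satisfies $a'\tl E_i\in I_k$ for all $i$. We may then apply \eqref{eq:CR} in both orders, and obtain modulo $I_k$
$$
c_wa'\equiv q^\theta a'c_w\;,\qquad a'c_w\equiv q^\theta c_wa'\;,\qquad\theta=m(\varrho,\varrho)-(\mu,w\varrho)\;.
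$$
Since $\|\mu\|\leq m\|\varrho\|$ and $\mu\neq mw\varrho$, we have $\theta>0$. Thus $c_wa'\in I_k$.
\end{proof}

\begin{lemma}\label{le:cell}
Let $s=c_wc_v^*$. Every finitely generated bigraded module over $\Sch_{w,v}[s^{-1}]$ has a finite resolution by free modules with finitely many generators, all of bidegree $(0,0)$. If the module is also graded by weights, the resolution can be chosen graded by weights.
\end{lemma}

\begin{proof}
The localization contains units of bidegrees $(1,0)$ and $(0,1)$. So its bigraded modules are equivalent to the modules over its bidegree $(0,0)$ part $B$. As a vector space $B=B_w\otimes B_v^*$, where $B_w$ is the degree zero part of $(\RR^+/Q_w)[c_w^{-1}]$ and the star is the involution.

The algebra $B_w$ is a quantum Schubert cell (cf.~\cite{Yak10}). We need only that $U^-$ is free over it, which we check directly. The map $\psi_w$ embeds $B_w$ in the algebra of functionals on $U^{\geq0}$ that have right weight zero and are supported on finitely many weight spaces. The Drinfeld pairing \cite[6.12, 8.30]{Jan96} identifies this algebra with $U^-$. The image of $B_w$ is graded and stable under $\tl\,U^{\geq0}$, which means $\Delta B_w\subset B_w\otimes U^{\leq0}$. So $B_wU^0$ is a right coideal subalgebra of the pointed Hopf algebra $U^{\leq0}$, and it contains all group-like elements. By Masuoka's theorem \cite{Mas91}, a pointed Hopf algebra is free on both sides over such a subalgebra. Hence the direct summand $U^-$ of $U^{\leq0}$ is projective over $B_w$ on both sides. As $B_w$ is connected graded, $U^-$ is free, with homogeneous bases.

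Let $a\in B_w$ and $b\in B_v^*$ have left weights $\beta$ and $-\beta'$, so that $\beta,\beta'\geq0$. Filter $B$ by giving $ab$ the degree $\mathrm{ht}\,\beta+\mathrm{ht}\,\beta'$. Relation \eqref{eq:CR} holds without the sum when $a=c_w$ or $b=c_v^*$, and its exponent is bilinear. Clearing denominators, we find
$$
ba=q^{(\beta,\beta')}ab+\text{terms of lower degree}.
$$
Thus $\gr B$ is the tensor product of $B_w$ and $B_v^*$, twisted by a bicharacter. It lies in the tensor product $\Lambda$ of $U^-$ and its conjugate opposite algebra, twisted in the same way, and $\Lambda$ is free over $\gr B$ on both sides.

Now $U^-$ is an iterated skew polynomial extension of $\C$ in homogeneous generators \cite[Ch.~I.6]{BG02}, and hence so is $\Lambda$. Therefore $\Lambda$ is noetherian of finite global dimension. By freeness, $\gr B$ is noetherian, and its trivial module has finite projective dimension. Since $\gr B$ is connected, each of its finitely generated graded modules has a finite resolution by finitely generated graded free modules. Given a finitely generated $B$-module, choose a good filtration and lift such a resolution of the associated graded module \cite[\S7.6]{MR01}. All choices can be made homogeneous for the weights, when these are present.
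\end{proof}

Let $\GG$ be the Grothendieck group of finitely generated $\Z^2$-graded $\RR$-modules, modulo the classes of those $M$ with $M_{m,n}=0$ whenever both $m$ and $n$ are large. Define $\GG^T$ in the same way, using modules with an additional compatible grading by $P$. Shifting the weights makes $\GG^T$ an $R(T)$-module.

\begin{lemma}\label{le:dev}
The classes $[\Sch_{w,v}]$ generate $\GG$ over $\Z$, and $\GG^T$ over $R(T)$.
\end{lemma}

\begin{proof}
We show by descending induction on $k+l$ that every module $M$ killed by $I_{k,l}$ has its class in their span. The case $k=l=1$ is the claim. If $k=N+1$ or $l=N+1$, one of the two degrees is bounded on $M$, so $[M]=0$.

If $\mu_k\notin W\varrho$, then by Lemma~\ref{le:strata} both $M\XX_k$ and $M/M\XX_k$ are killed by $I_{k+1,l}$, and we are done. The case $\mu_l\notin W\varrho$ is symmetric.

Suppose $\mu_k=w\varrho$ and $\mu_l=v\varrho$. The element $s=c_wc_v^*$ is normal in $\RR/I_{k,l}$, and Lemma~\ref{le:strata} gives
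$$
(\RR/I_{k,l})[s^{-1}]=\Sch_{w,v}[s^{-1}]\;.
$$
By Lemma~\ref{le:cell}, the Grothendieck group of graded modules over this ring is generated by the localization of $\Sch_{w,v}$, with its weight shifts in the case of $\GG^T$. By the localization sequence \cite[\S5]{Qui73}, $[M]$ differs from a multiple of $[\Sch_{w,v}]$ by classes of $\RR/I_{k,l}$-modules killed by a power of $s$. Such a module has a finite filtration whose factors are killed by $c_w$ or by $c_v^*$, hence by $I_{k+1,l}$ or by $I_{k,l+1}$.
\end{proof}

We next exchange Schubert varieties for vector bundles. Call $\lambda\in P$ \emph{$S$-dominant} if $\inner{\lambda,\alpha_i^\vee}\geq0$ for all $i\in S$. For two such weights put
$$
\mathcal N^{\lambda,\lambda'}_{m,n}:=\RR^+_{\lambda+m\varrho}\,\RR^-_{\lambda'+n\varrho}\qquad(m,n\in\Z)\;,
$$
which is read as zero unless both subscripts are dominant. The direct sum $\mathcal N^{\lambda,\lambda'}$ is an $\RR$-module, generated by its lowest nonzero component.

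\begin{lemma}\label{le:bundles}
The classes $[\mathcal N^{\lambda,\lambda'}]$ generate $\GG$.
\end{lemma}

\begin{proof}
Send $[M]\in\GG^T$ to the germ, for large $m$ and $n$, of the function $(m,n)\mapsto\ch M_{m,n}\in R(T)$. This map is $R(T)$-linear. With a bar denoting $e^\mu\mapsto e^{-\mu}$, the image of $[\Sch_{w,v}]$ is $\partial_we^{m\varrho}\cdot\overline{\partial_ve^{n\varrho}}$. Over the fraction field of $R(T)$ we can write
$$
\partial_we^{m\varrho}=\sum\nolimits_{w'\in W^S,\;w'\leq w}f_{w,w'}\,e^{mw'\varrho}\;,\qquad f_{w,w}\neq0\;,
$$
with coefficients independent of $m$. The weights $w'\varrho$ are distinct, so the germs $e^{mw'\varrho-nv'\varrho}$ are linearly independent. By triangularity, so are the images of the $[\Sch_{w,v}]$. Lemma~\ref{le:dev} now shows that our map is injective on $\GG^T$.

Apply (D3) to $\partial_w$. We have $\partial_{w_0}=\partial_{w_0}\partial_{w_S}$, the operator $\partial_{w_S}$ commutes with $e^{m\varrho}$, and its image is spanned by the $\partial_{w_S}e^\lambda$ with $\lambda$ $S$-dominant. So there are finitely many $r_j\in R(T)$ and $S$-dominant weights $\lambda_j$ such that, for large $m$,
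$$
\partial_we^{m\varrho}=\sum\nolimits_jr_j\,\partial_{w_0}e^{\lambda_j+m\varrho}=\sum\nolimits_jr_j\ch V_{\lambda_j+m\varrho}\;.
$$
Let $r'_k$ and $\lambda'_k$ be the same data for $v$. By injectivity,
$$
[\Sch_{w,v}]=\sum\nolimits_{j,k}r_j\overline{r'_k}\;[\mathcal N^{\lambda_j,\lambda'_k}]\qquad\text{in }\GG^T\;.
$$
Forget the weights and apply Lemma~\ref{le:dev} to $\GG$.
\end{proof}

\begin{prop}\label{pr:alg}
The maps
$$
R(L)\otimes_{R(G)}\Z\longrightarrow K_0(\A)\longrightarrow K_0(A)
$$
are isomorphisms. Thus the Grothendieck group of finitely generated projective $\A$-modules is free of rank $|W^S|$ and is generated by the projections $p_E$, and its elements are separated by the Fredholm modules $M_w$.
\end{prop}

\begin{proof}
By Proposition~\ref{pr:gen}, it suffices to show that the $[p_E]$ generate $K_0(\A)$.

We use Takeuchi's equivalence \cite{Tak79,MS99}, which applies because $\A(L_q)$ is cosemisimple. It says that a right $\A$-module with a compatible left $\OO$-coaction is the cotensor product of $\OO$ with a representation of $L_q$. Multiplication by $u^*$ identifies $p_E(V\otimes\A)$ with the cotensor product for $E$. So every such equivariant module is a direct sum of modules $p_E(V\otimes\A)$. In particular $\OO$ is projective over $\A$.

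Averaging over $L_q$ makes $\A$ a direct summand of $\OO$ as an $\A$-bimodule. The algebra $\OO$ is noetherian of finite global dimension \cite[Thm.~1.9]{GZ07}. Hence $\A$ is noetherian, and it has finite global dimension by \cite[Thm.~7.2.8]{MR01}. Therefore $K_0(\A)$ is also the Grothendieck group of all finitely generated $\A$-modules.

Let $z\in\RR_{1,1}$ be the central element given by $1\in\OO$. For a bigraded $\RR$-module $M$, let $\Gamma M$ be the direct limit of the $M_{n,n}$ under multiplication by $z$. By \eqref{eq:union}, $\Gamma$ is an exact functor to $\A$-modules, with $\Gamma\RR=\A$. For large $n$,
$$
\Gamma\mathcal N^{\lambda,\lambda'}=\RR^+_{\lambda+n\varrho}\,\RR^-_{\lambda'+n\varrho}\,\A\subset\OO\;.
$$
This module is finitely generated and is a left coideal of $\OO$. So it is a finite direct sum of modules $p_E(V\otimes\A)$.

The degree shifts of $\RR$ are among the $\mathcal N^{\lambda,\lambda'}$. Hence $\Gamma$ preserves finite generation, and induces a homomorphism $\GG\to K_0(\A)$. This homomorphism is onto. Indeed, a finitely generated $\A$-module is the cokernel of a matrix with entries in some $\RR_{n,n}$, and the same matrix presents a bigraded $\RR$-module. Lemma~\ref{le:bundles} completes the proof.
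\end{proof}

In particular, the projections $P_0,\ldots,P_{-n}$ of \cite{DL10} are a basis of the algebraic group $K_0(\A(\CP^n_q))$. The full flag manifold gives a consequence for the quantum group itself.

\begin{cor}
Every finitely generated projective $\A(G_q)$-module is stably free.
\end{cor}

\begin{proof}
Let $\OO_j\subset\OO$ be spanned by the elements with right weight in $\Z\omega_1+\ldots+\Z\omega_j$. By unitarity, $\OO$ is strongly graded by right weights. So $\OO$ is projective over its bimodule summand $\OO_j$, and as above $\OO_j$ is noetherian of finite global dimension. For a $\Z$-graded ring with these properties, graded projective modules generate $K_0$ \cite{VdB86}. Since $\OO_j$ is strongly $\Z$-graded with degree zero part $\OO_{j-1}$, the map $K_0(\OO_{j-1})\to K_0(\OO_j)$ is onto. Now $\OO_0=\A(G_q/T)$, so the $[p_E]$ generate $K_0(\OO)$. Over $\OO$, each $p_E$ is conjugate to a constant projection.
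\end{proof}

% ----------------------------------------------------------------------
\section{On Dirac operators}\label{se:dirac}

In a tame module the level commutes with $\A$ up to negligible operators, so we may rescale it freely. For regularity and the dimension spectrum we follow \cite{CM95}.

\begin{prop}\label{pr:dirac}
For every class in $K^0(A)$ and every real $d>0$ there is an even spectral triple $(\A,\HH,\gamma,D)$ in that class, with the following properties. The representation of $A$ is faithful. The number of eigenvalues of $|D|$ below $\lambda$ is $\asymp\lambda^d$. The triple is regular, and its dimension spectrum is simple and contained in $\{jd/\ell:j=1,\ldots,\ell\}$. The class also contains a faithful regular spectral triple that is $p$-summable for every $p>0$.
\end{prop}

\begin{proof}
By Proposition~\ref{pr:gen}, the class is represented by a direct sum of modules $M_w$ and their opposites. Add one copy of $M_w$ and one of its opposite, for the longest $w\in W^S$. The result is a tame module of degree $\ell$. It is faithful, because Soibelman's representation for this $w$ is faithful on $A$ \cite[Thm.~3.1]{NT12}. Put
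$$
D:=F\,r^{\ell/d}\;.
$$
This operator is odd and self-adjoint, has sign $F$, and its eigenvalues grow as stated.

By (c), the entries of $\pi(a)$ between different levels decay exponentially. So
$$
[D,\pi(a)]=[F,\pi(a)]\,r^{\ell/d}+F\,[r^{\ell/d},\pi(a)]
$$
is negligible. The same holds for $[|D|,\pi(a)]$, since $1-F^2$ is supported on finitely many levels. Commutation with $|D|$ preserves negligible operators, and this proves regularity.

By (c) again, the negligible operators are an ideal in the algebra they generate together with $\pi(\A)$. That algebra contains all the iterated commutators just considered. If $b$ is negligible, the function $\tr(b|D|^{-s})$, with $|D|^{-s}:=0$ on $\ker D$, is entire. For $a\in\A$, let $\phi$ be the polynomial given by (d) with $\varphi=1$. Its degree is at most $\ell$, because $|X_t|=O(t^\ell)$. Up to an entire function,
$$
\tr\bigl(\pi(a)|D|^{-s}\bigr)=\sum\nolimits_{t\geq1}\bigl(\phi(t)-\phi(t-1)\bigr)\,t^{-s\ell/d}\;.
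$$
This is a linear combination of the Riemann zeta functions $\zeta(s\ell/d-j+1)$, $1\leq j\leq\ell$, which gives the dimension spectrum.

For the last claim take $D=Fe^{\sqrt r}$. Multiplication by $e^{\sqrt r}$ preserves negligible operators, so the proof of regularity is unchanged, and $\sum_tt^\ell e^{-p\sqrt t}$ converges for all $p>0$.
\end{proof}

These triples are equivariant for the torus. We do not claim equivariance under $G_q$, which the triples of \cite{Kra04,DD10} have.

Regular triples of every dimension on $\CP^n_q$ were expected in \cite[\S4]{DL10}, where the operator $|D|\ket{\underline m}=(m_1+\ldots+m_n)^{n/d}\ket{\underline m}$ is proposed. For $n\geq2$ and $d<n$ that operator has to be replaced. In the notation used there, take $m_1=1$, fix $m_3>\ldots>m_n$, and let $m_2\to\infty$. The generator $p_{01}$ lowers $m_1$ with a coefficient tending to $q\sqrt{1-q^2}$, so $[D,p_{01}]$ has entries of order $m_2^{n/d-1}$ and is unbounded. Proposition~\ref{pr:dirac} shows that the expected triples do exist, in every dimension and in every class.

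% ----------------------------------------------------------------------
\end{document}
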